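\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm,tikz,geometry}
\usetikzlibrary{calc}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}
\newcommand{\e}{\bm e}
\newcommand{\eps}{\varepsilon}

\title{Connected graphs with minimum higher adjacency spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda_1>\lambda_2\geq\cdots\geq\lambda_n$ be the adjacency eigenvalues of a connected graph. We ask how small $\lambda_1-\lambda_k$ can be. For $k=2$, Stani\'c conjectured that the minimum is attained by a double kite, and Liu, Tait and Wang proved this for large $n$. For every fixed $k$ and all large $n$, we find the minimum up to a factor $1+o(1)$ and show that every extremal graph is built from $k$ identical kites. Their tips form a path if $k$ divides $n$, and are attached to a tree on $n \bmod k$ vertices otherwise. We also determine the minimum up to a factor polynomial in $n/k$, uniformly in $k$, in every hereditary class closed under adding bridges. The answer depends only on the maximum spectral radius in the class, so the minimum gap problem reduces to the spectral Tur\'an problem.
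\par\vspace{2mm}
\noindent{\bfseries Keywords:} adjacency eigenvalues; spectral gap; extremal graph; kite; spectral Tur\'an problem
\par\vspace{2mm}
\noindent{\bfseries AMS Classification:} 05C35; 05C50; 15A18
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a simple graph with $n$ vertices and adjacency eigenvalues $\lambda_1(G)\geq\cdots\geq\lambda_n(G)$. For $2\leq k\leq n$, put
\[
\gap_k(G)=\lambda_1(G)-\lambda_k(G).
\]
By the Perron--Frobenius theorem, these gaps are positive when $G$ is connected. We study the quantitative form of this fact: how many eigenvalues can lie near $\lambda_1$, and how near can they be? Let $\gamma(n,k)$ be the minimum of $\gap_k(G)$ over connected graphs of order $n$.

The corresponding questions for Laplacians are well understood. The conjecture of Aldous and Fill \cite{AF} on the smallest gap of a regular graph was proved by Zhu \cite{Zhu} and by Abdi and Ghorbani \cite{AG}. Aksoy, Chung, Tait and Tobin \cite{ACTT} found the asymptotic minimum of the normalized Laplacian gap. Friedman \cite{Fr} minimized the $k$-th Laplacian eigenvalue of a connected graph for every $k$. His answer depends on whether $k$ divides $n$, and the extremal graphs include combs and subdivided stars.

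For the adjacency matrix, attention has focused on $k=2$. Stani\'c \cite{St} conjectured that $\gamma(n,2)$ is attained by two equal cliques joined by a path, and Liu, Tait and Wang \cite{LTW} proved this for large $n$. The analogous conjecture for trees \cite{JKS} was proved for $n\geq200$ by Cai, Chen and Zhang \cite{CCZ}. For larger $k$, the work of Jiang, Tidor, Yao, Zhang and Zhao \cite{JTYZZ} on equiangular lines led to bounds on the number of eigenvalues in a short interval at the top of the spectrum \cite{FHSZ,HSZZ}. Those bounds assume bounded degree, and do not address the sharp exponent or the extremal graphs.

We treat all $k$. For $b\geq r$, the \emph{kite} $K(r,b)$ is the graph of order $b$ formed by a clique $K_r$ and a pendant path. Its \emph{tip} is the free end of the path (a vertex of the clique if $b=r$). Write
\[
n=ka+c,\qquad 0\leq c<k.
\]
A \emph{$k$-fold kite} of order $n$ consists of $k$ disjoint copies of one kite $K(r,a)$, joined as follows; see Fig.~\ref{fig}. If $c=0$, we join the $k$ tips by $k-1$ edges forming a path. If $c>0$, we take a tree on $c$ new vertices, called the \emph{core}, and join each tip to one core vertex. The graph is \emph{balanced} if $c=0$, or if no core vertex receives more than $\lceil k/c\rceil$ tips.

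\begin{figure}[htbp]
\centering
\begin{tikzpicture}[v/.style={circle,draw,fill=blue!40,inner sep=.5mm},scale=.6]
\foreach \s/\X in {a/0,b/10}{
 \foreach \j in {0,1,2}{
  \foreach \i in {0,...,4}{\node[v] (\s c\j\i) at ($(\X,2*\j)+(72*\i:.75)$) {};}
  \foreach \i/\l in {0/1,0/2,0/3,0/4,1/2,1/3,1/4,2/3,2/4,3/4}{\draw (\s c\j\i)--(\s c\j\l);}
  \foreach \i in {1,...,4}{\node[v] (\s p\j\i) at (\X+.75+\i,2*\j) {};}
  \draw (\s c\j0)--(\s p\j1)--(\s p\j2)--(\s p\j3)--(\s p\j4);}}
\draw (ap04)--(ap14)--(ap24);
\node[v] (o) at (16,2) {};
\foreach \j in {0,1,2}{\draw (bp\j4)--(o);}
\end{tikzpicture}
\caption{$3$-fold kites of orders $27$ and $28$}
\label{fig}
\end{figure}

Put $\sigma(z)=(z+\sqrt{z^2-4})/2$ for $z\geq2$, and $\sigma(z)=1$ for $z<2$.

\begin{theorem}\label{thm:main}
Fix $k\geq2$, and let $n=ka+c$ be sufficiently large. Every connected graph of order $n$ with minimum $\gap_k$ is a balanced $k$-fold kite whose cliques have order $(1+o(1))a/\log a$. If $c>0$ and $c$ divides $k$, its core is a path. Moreover, $\gamma(n,k)=(1+o(1))\min_{4\leq r<a}\Gamma_r$, where
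\[
\Gamma_r=\sigma(r-1)^{-2(a-r)}\cdot
\begin{cases}
4\cos\big(\frac{\pi}{k+1}\big)/r & \text{if } c=0,\\[1mm]
\lceil k/c\rceil/r^2 & \text{if } c>0.
\end{cases}
\]
\end{theorem}

The case $k=2$ is the theorem of \cite{LTW}, which our proof does not use. Theorem \ref{thm:main} identifies the extremal graph, up to the value of $r$, whenever $k\leq3$, $c=0$ or $c$ divides $k$. In the other cases it remains to choose, among boundedly many cores and attachments, one with least spectral radius. We do not solve that finite problem, and we do not compute the threshold for $n$.

Our second theorem allows $k$ to grow with $n$, and it applies to restricted classes of graphs. Call a class $\mathcal C$ \emph{admissible} if it contains $K_1$, is closed under induced subgraphs, and contains every graph obtained by joining two disjoint members by one edge. Let $\rho_{\mathcal C}(b)$ be the largest spectral radius of a connected member of order $b$. Let $\gamma_{\mathcal C}(n,k)$ be the minimum of $\gap_k$ over connected members of order $n$.

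\begin{theorem}\label{thm:class}
There is an absolute constant $C$ such that, for every admissible class $\mathcal C$ and all $k\geq2$ with $s:=n/k\geq C$,
\[
s^{-C}\leq\gamma_{\mathcal C}(n,k)\cdot\max_{1\leq b\leq s}\sigma\big(\rho_{\mathcal C}(b)\big)^{2(s-b)}\leq s^{C}.
\]
\end{theorem}

Thus each spectral Tur\'an theorem for an admissible class yields a minimum gap theorem.

\begin{corollary}\label{cor}
Suppose that $\mathcal C$ is admissible and $\rho_{\mathcal C}(b)=(\beta+o(1))b^{\alpha}$ with $\alpha,\beta>0$. Then, uniformly in $k\geq2$ as $s=n/k\to\infty$,
\[
-\log\gamma_{\mathcal C}(n,k)=2s\big(\alpha(\log s-\log\log s-1)+\log\beta+o(1)\big).
\]
\end{corollary}

The pair $(\alpha,\beta)$ is $(1,1)$ for all graphs and $(\frac12,1)$ for trees. It is $(1,1-\frac1t)$ for $K_{t+1}$-free graphs with $t\geq2$ \cite{Wilf}, $(\frac12,\sqrt2)$ for planar graphs \cite{TT1}, and $(\frac12,\sqrt{t-2})$ for $K_t$-minor-free graphs with $t\geq3$ \cite{Tait}. Graphs of bounded degree do not form an admissible class, but the same method gives the sharp exponent and the order of the next term.

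\begin{theorem}\label{thm:degree}
Fix $\Delta\geq3$. Uniformly in $k\geq2$ as $s=n/k\to\infty$, the minimum of $\gap_k$ over connected graphs of order $n$ and maximum degree at most $\Delta$ is
$\exp\{-2s\log\sigma(\Delta)+\Theta(s^{1/3})\}$.
\end{theorem}

The proof in \cite{LTW} splits the graph by the signs of its second eigenvector. For larger $k$ we work with the Perron vector instead. The main steps are as follows.

1. We estimate the gaps of $k$-fold kites and of similar graphs (Section \ref{sec:kites}).

2. A small $\gap_k$ forces about $k$ local maxima of the Perron vector, separated by regions where that vector is extremely small (Lemma \ref{lem:peaks}). This proves Theorems \ref{thm:class} and \ref{thm:degree}.

3. In an extremal graph, $k$ disjoint balls around these maxima cover all but $O(1)$ vertices. A Schur complement reduces the problem to a $k\times k$ matrix, and shows that at least two balls are kites (Proposition \ref{prop:some}). When $c=0$, all of them are.

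4. When $c>0$, the spare vertices might be used to shift the eigenvalue of another ball by a tiny amount, and size estimates do not exclude this. However, the relevant eigenvalue of a kite is a quadratic irrational. Taking the norm of a determinant shows that the shift must be zero (Lemma \ref{lem:tuned}).

5. We can then replace the remaining pieces by kites and compare spectral radii.

Step 2 adapts ideas from the theory of metastable Markov chains \cite{BEGK,HS}, together with the deletion of a small vertex set as in \cite{JTYZZ}. The estimate for the decay along a path is taken from work on the principal ratio \cite{CG,TT2}. The use of the Dirichlet identity and of resolvents follows \cite{LTW}, and the deficit count in Lemma \ref{lem:rigid} is related to an identity there. Step 4 is a form of Liouville's inequality.

\section{Preliminaries}

\subsection{Definitions and notation}

We write $A_F$ for the adjacency matrix of $F$ and $\e_v$ for the unit vector at $v$. A scalar $z$ in a matrix expression stands for $zI$, and $M\preceq M'$ means that $M'-M$ is positive semidefinite. The \emph{$j$-th layer} around a vertex is the set of vertices at distance exactly $j$ from it. The \emph{ball} of radius $j$ is the union of layers $0,\dots,j$.

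We use Cauchy interlacing and the Perron--Frobenius theorem freely. If $z>\lambda_1(F)$, then $(z-A_F)^{-1}=\sum_{j\geq0}z^{-j-1}A_F^j$ is entrywise nonnegative, and its entries do not increase on passing to a subgraph. The path $P_k$ is the unique connected graph of order $k$ with least spectral radius, which is $2\cos\frac{\pi}{k+1}$ \cite{CS}.

For $z\geq2$ we have $\sigma(z)+\sigma(z)^{-1}=z$ and $\log\sigma(z)=\operatorname{arccosh}(z/2)$. Hence
\begin{equation}\label{eq:holder}
\log\sigma(z+h)\leq\log\sigma(z)+\sqrt h\qquad(z\in\mathbb R,\ h\geq0).
\end{equation}
For large $z$, we have $\sigma(z)=z(1-O(z^{-2}))$ and $(\log\sigma)'(z)=(1+O(z^{-2}))/z$.

Let $\Phi(s)=\max_{z\geq1}(s-z)\log z$. This function of $z$ is concave. At $z=ts/\log s$ with $t>0$ fixed, it equals $s(\log s-\log\log s+\log t-t+o(1))$. Consequently,
\begin{equation}\label{eq:Phi}
\begin{gathered}
\Phi(s)=s(\log s-\log\log s-1+o(1)),\\
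(s-z)\log z\geq\Phi(s)-o(s)\ \Longrightarrow\ z=(1+o(1))\,s/\log s.
\end{gathered}
\end{equation}

\subsection{Preliminary lemmas}

Let $G$ be connected, with spectral radius $\lambda$ and positive Perron vector $\bm x$. If $y_u=x_uf_u$ for all $u$, then expanding the squares gives
\begin{equation}\label{eq:dirichlet}
\bm y^\top(\lambda-A_G)\bm y=\sum_{uv\in E(G)}x_ux_v(f_u-f_v)^2 .
\end{equation}

\begin{lemma}\label{lem:path}
Let $f\geq0$ be a function on $V(F)$, and let $v_0v_1\cdots v_j$ be a path with $(A_Ff)(v_i)\leq zf(v_i)$ for $1\leq i\leq j$. Put $\sigma=\sigma(z)$. Then
\[
f(v_0)\leq(j+1)\sigma^jf(v_j)\qquad\text{and}\qquad f(v_j)\geq(1-\sigma^{-2})\sigma^{-j}f(v_0).
\]
\end{lemma}

\begin{proof}
We may assume $z\geq2$. Put $f_i=f(v_{j-i})$ and $f_{-1}=0$. For $0\leq i<j$, the hypothesis gives $f_{i+1}-\sigma f_i\leq\sigma^{-1}(f_i-\sigma f_{i-1})$. Hence $f_{i+1}-\sigma f_i\leq\sigma^{-i-1}f_0$. Multiplying by $\sigma^{j-1-i}$ and summing, we get $f_j\leq(\sigma^j+\sigma^{j-2}+\cdots+\sigma^{-j})f_0$. Both bounds follow.
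\end{proof}

The next lemma says that, for a given order, only subgraphs of a kite come close to the fastest possible decay.

\begin{lemma}\label{lem:rigid}
Let $r\to\infty$, $z=r-1+o(1)$ and $\sigma=\sigma(z)$. Let $F$ be a connected graph of order $b$, with vertices $w,v$ at distance $j\geq3$. Suppose that $\phi\geq0$ satisfies $\phi(w)=1$, $\phi\leq1$ on $N(w)$, $(A_F\phi)(w)\geq z-o(1)$, and $A_F\phi\leq z\phi$ away from $w$. Then either $F$ is a spanning subgraph of $K(r,b)$ with tip $v$, or
\begin{equation}\label{eq:rigid}
\phi(v)\geq(2-o(1))\sigma^{r-b}.
\end{equation}
\end{lemma}

\begin{proof}
Let $d$ be the degree of $w$, and let $w=v_0,\dots,v_j=v$ be a shortest path. Then $b\geq d+j$, with equality only if every vertex lies in $N(w)$ or on the path. Lemma \ref{lem:path} gives $\phi(v)\geq(1-o(1))\sigma^{i-j}\phi(v_i)$ for each $i$. Also
\begin{equation}\label{eq:deficit}
0\leq\sum_{u\sim w}(1-\phi(u))\leq d-r+1+o(1),
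\end{equation}
so $d\geq r-1$. Assume that \eqref{eq:rigid} fails.

\emph{Case 1: $d=r-1$.} By \eqref{eq:deficit}, $\phi=1-o(1)$ on $N(w)$. Thus $\phi(v)\geq(1-o(1))\sigma^{1-j}$, which forces $j=b-r+1$. If $v_2$ had two neighbors in $N(w)$, then $\phi(v_2)\geq(2-o(1))/\sigma$, and \eqref{eq:rigid} would hold. So $F$ is contained in the kite with clique $N(w)\cup\{w\}$ and pendant path $v_1\cdots v_j$.

\emph{Case 2: $d\geq r$.} Since $\phi(v)\geq(1-o(1))\sigma^{-j}$, we must have $d=r$ and $j=b-r$. We also have $\phi(v_1)\leq2/\sigma$, as otherwise \eqref{eq:rigid} holds. By \eqref{eq:deficit}, all other neighbors of $w$ have $\phi=1-o(1)$. If one of them were adjacent to $v_1$, then $\phi(v_1)\geq(2-o(1))/\sigma$. If one were adjacent to $v_2$, then $\phi(v_2)\geq(1-o(1))/\sigma$. Either inequality gives \eqref{eq:rigid}. So $F$ is contained in the kite with clique $(N(w)\cup\{w\})\setminus\{v_1\}$ and pendant path $v_0\cdots v_j$.
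\end{proof}

\section{Eigenvalues of multiple kites}\label{sec:kites}

For a connected graph $F$ with a root $v$ and a real number $\theta$, put
\[
\mu_F(\theta)=\lambda_1(A_F+\theta\,\e_v\e_v^\top).
\]
This eigenvalue is simple and has a positive unit eigenvector $\chi$. The function $\mu_F$ is convex and strictly increasing, with $\mu_F'(\theta)=\chi(v)^2$. Kites are always rooted at their tips.

Suppose that $v$ is the free end of a pendant path $v=u_0,\dots,u_\ell$, and that $z=\mu_F(\theta)>2$. With $\sigma=\sigma(z)$, the eigenvalue equations along the path give
\begin{equation}\label{eq:tail}
\chi(u_i)=\frac{(\sigma-\theta)\sigma^{i}+(\theta-\sigma^{-1})\sigma^{-i}}{\sigma-\sigma^{-1}}\,\chi(v)\qquad(0\leq i\leq\ell).
\end{equation}

Suppose next that a graph with spectral radius $z$ contains $p$ disjoint copies of $F$, whose roots are all adjacent to $p'$ further vertices. Then
\begin{equation}\label{eq:star}
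z\geq\mu_F(pp'/z).
\end{equation}
To see this, take $\theta=pp'/z$ and apply the Rayleigh principle to the vector equal to $\chi$ on each copy and to $p\chi(v)/z$ on the further vertices.

\subsection{A general construction}

\begin{lemma}\label{lem:comb}
Let $W$ be a connected graph of order $b<a=\lfloor n/k\rfloor$ with $\lambda_1(W)\geq2.7$. Form $F$ by attaching a pendant path with $a-b$ new vertices at any vertex of $W$. Form $G$ from $k$ copies of $F$ and $n-ka$ new vertices by adding a path through the $k$ free ends and the new vertices. Then
$\gap_k(G)\leq C\sigma(\lambda_1(W))^{-2(a-b)}$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
Root $F$ at its free end $v$. The adjacency matrix of the added path has norm at most $2$, so $\lambda_1(G)\leq\mu_F(2)$ and $\lambda_k(G)\geq\mu_F(-2)$. By convexity, $\gap_k(G)\leq4\chi(v)^2$, where $\chi$ belongs to $\theta=2$. Here $\sigma=\sigma(\mu_F(2))\geq\sigma(\lambda_1(W))>2.2$, and \eqref{eq:tail} gives $1\geq(1-2/\sigma)\sigma^{a-b}\chi(v)$.
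\end{proof}

\subsection{The gap of multiple kites}

In this subsection $k$ is fixed and $n=ka+c\to\infty$. Put $\eps=0$ and $\kappa=4\cos\frac{\pi}{k+1}$ if $c=0$. Put $\eps=1$ and $\kappa=m:=\lceil k/c\rceil\geq2$ if $c>0$. Then
\[
\Gamma_r=\kappa\,r^{-1-\eps}\omega_r^2,\qquad\text{where}\quad\omega_r:=\sigma(r-1)^{r-a}.
\]

\begin{lemma}\label{lem:kite}
Let $\sqrt a\leq r<a$, $K=K(r,a)$ and $|\theta|\leq k$. Then $\mu_K(\theta)=r-1+O(r^{-2})$ and $\mu_K'(\theta)=(1+O(1/r))\,\omega_r^2/r$.
\end{lemma}

\begin{proof}
Put $z=\mu_K(\theta)\geq r-1$ and $\ell=a-r$. By \eqref{eq:tail}, $\chi(u_i)=(1+O(1/r))\sigma(z)^i\chi(v)$. The clique vertices other than $u_\ell$ have entry $\chi(u_\ell)/(z-r+2)$. The equation at $u_\ell$ therefore reads $(z-O(1/r))(z-r+2)=r-1$, which gives $z=r-1+O(r^{-2})$. It follows that $1=\|\chi\|^2=(r+O(1/r))\chi(u_\ell)^2$. Finally, $\sigma(z)^{\ell}=(1+O(a/r^3))\sigma(r-1)^\ell$.
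\end{proof}

\begin{lemma}\label{lem:upper}
For $\sqrt a\leq r<a$ we have $\gamma(n,k)\leq(1+O(1/r))\Gamma_r$.
\end{lemma}

\begin{proof}
Let $K=K(r,a)$, with tip $v$. Suppose that the tips of $k$ copies of $K$ are joined according to a graph $X$. The adjacency matrix is
\begin{equation}\label{eq:tensor}
I\otimes A_K+A_X\otimes\e_v\e_v^\top\ \cong\ \bigoplus_{j=1}^k\big(A_K+\lambda_j(X)\,\e_v\e_v^\top\big).
\end{equation}
For $c=0$ take $X=P_k$. Then $\gap_k\leq\mu_K(\kappa/2)-\mu_K(-\kappa/2)$, and Lemma \ref{lem:kite} applies.

For $c>0$, take a balanced $k$-fold kite whose core is a path. Interlacing gives $\lambda_k\geq\mu_K(0)$. Let $z\geq r-1$ be the spectral radius and $\bm y$ the Perron vector. In the identity $\bm y^\top(A-z)\bm y=0$, the terms that involve the core sum to at most
\[
\sum_{o\text{ in the core}}\Big(2y_o\sum_{\text{tips }u\sim o}y_u-(z-2)y_o^2\Big)\leq\frac{m}{z-2}\sum_{\text{tips }u}y_u^2 .
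\]
Hence $z\leq\mu_K(m/(r-3))$, and Lemma \ref{lem:kite} applies again.
\end{proof}

Taking $r$ within $1$ of the maximizer in $\Phi(a)$, and using \eqref{eq:Phi}, we see that $\Gamma_r$ is least for some $r=(1+o(1))a/\log a$. Thus
\begin{equation}\label{eq:upper}
\gamma(n,k)\leq(1+o(1))\min_r\Gamma_r\leq\exp\{-2\Phi(a)+O(\log a)\}.
\end{equation}

\section{The gap up to a polynomial factor}

Throughout this section $G$ is connected, $\lambda=\lambda_1(G)$, and $\bm x$ is a positive Perron vector.

\subsection{Peaks of the Perron vector}

Order the vertices by the value of $\bm x$, breaking ties arbitrarily. Fix $0<\delta<1$. The \emph{basin} $U_w$ of a vertex $w$ is the component containing $w$ of the subgraph induced by $\{u:x_u\geq\delta x_w\}$. We call $w$ a \emph{$\delta$-peak} if it is the largest vertex of $U_w$.

Distinct $\delta$-peaks have disjoint basins. Indeed, if $w'<w$ and their basins meet, then $U_w\subseteq U_{w'}$, so $w'$ is not a peak.

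\begin{lemma}\label{lem:peaks}
Let $T$ be a positive integer. If $\gap_k(G)<\delta^2/T^2$, then there are at least $k-\lfloor n/T\rfloor$ $\delta$-peaks.
\end{lemma}

\begin{proof}
We build a rooted spanning forest. Go through the vertices in decreasing order, skipping those already in the forest. If the current vertex $v$ is a peak, add it as a root. Otherwise $U_v$ contains a larger vertex, which is in the forest. Follow a path in $U_v$ from $v$ until it first meets the forest, and add this path. At this moment every vertex of the forest has entry at least $\delta x_v$, and every new vertex has entry at most $x_v$. So in the final forest, all entries on the path from a vertex $u$ to its root are at least $\delta x_u$.

While some non-root vertex has at least $T$ descendants, counting itself, choose one with no such proper descendant. Make it a root by deleting the edge to its parent. Its tree has at least $T$ vertices and is never cut again, so we create at most $n/T$ new roots. Let $S$ be the final set of roots. Each root path now has fewer than $T$ edges, and each edge lies on fewer than $T$ root paths.

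Let $f$ vanish on $S$. Applying the Cauchy--Schwarz inequality along each root path and summing, we obtain
\[
\sum_ux_u^2f_u^2\leq\frac{T^2}{\delta^2}\sum_{uv\in E(G)}x_ux_v(f_u-f_v)^2 .
\]
By \eqref{eq:dirichlet}, every eigenvalue of $G-S$ is at most $\lambda-\delta^2/T^2$. Since $\lambda_k(G)$ exceeds this number, interlacing gives $|S|\geq k$.
\end{proof}

\begin{proposition}\label{prop:lower}
There is an absolute constant $C$ with the following property. If $k\geq2$ and $s=n/k\geq C$, then $G$ has a connected induced subgraph $W$ of order $b\leq s$ such that
\[
\gap_k(G)\geq s^{-C}\sigma(\lambda_1(W))^{-2(s-b)} .
\]
\end{proposition}

\begin{proof}
Put $\gamma=\gap_k(G)$. We may assume $\gamma\leq s^{-30}$, since otherwise $W=K_1$ works. From $k(\lambda-\gamma)^2\leq2|E(G)|\leq n\lambda$ we get $\lambda\leq s+1$. So all degrees are at most $\lambda^2\leq(s+1)^2$.

Apply Lemma \ref{lem:peaks} with $T=\lceil s^3\rceil$ and $\delta=2T\sqrt\gamma<s^{-6}$. There are at least $k(1-s^{-2})$ peaks, so some peak $w$ has a basin $U$ with $|U|\leq s+1<n$. Scale $\bm x$ so that $x_w=1$, and put $U'=\{u\in U:x_u\geq s^{-6}\}$. Every vertex outside $U'$ with a neighbor in $U'$ has entry less than $s^{-6}$. Using $\bm x|_{U'}$ as a test vector, we find
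\[
\lambda_1(G[U'])\geq\lambda-(s+1)^3s^{-6}\geq\lambda-s^{-2}.
\]
Let $W$ be a component of $G[U']$ with largest spectral radius, and let $b$ be its order. By \eqref{eq:holder}, $\log\sigma(\lambda)\leq\log\sigma(\lambda_1(W))+1/s$.

Take a shortest path $v_0\cdots v_j$ from $U'$ to $V(G)\setminus U$. Its internal vertices lie in $U\setminus U'$, so $j\leq s+2-b$. Also $x_{v_j}<\delta$. Lemma \ref{lem:path} gives $s^{-6}\leq(j+1)\sigma(\lambda)^j\delta$. Therefore
\[
\log(1/\gamma)\leq2(s-b)\log\sigma(\lambda_1(W))+O(\log s).
\]
If $b\leq s$, this is the assertion. If $b>s$, the right-hand side is $O(\log s)$, and we may take $K_1$ in place of $W$.
\end{proof}

\subsection{Classes of graphs}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The lower bound follows from Proposition \ref{prop:lower}. For the upper bound, let $b$ attain the maximum in the theorem. The class contains all stars, so $(s-b)\log\sigma(\rho_{\mathcal C}(b))\geq(\frac14-o(1))s\log s$. Since $\sigma(\rho_{\mathcal C}(b))\leq s$, this gives $s-b\geq s/5$ and $\rho_{\mathcal C}(b)\geq s^{1/5}$. Apply Lemma \ref{lem:comb} to a connected member of order $b$ with spectral radius $\rho_{\mathcal C}(b)$. The resulting graph belongs to $\mathcal C$, because every added edge is a bridge. Replacing $a$ by $s$ in the exponent costs a factor of at most $s^2$.
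\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The maximizing $b$ in Theorem \ref{thm:class} tends to infinity and is $o(s)$. In this range, $(s-b)\log\sigma(\rho_{\mathcal C}(b))=\alpha(s-b)\log b+s\log\beta+o(s)$. Now use \eqref{eq:Phi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Let $W$ be given by Proposition \ref{prop:lower}, with unit Perron vector $\bm y$. Since $W\neq G$, some vertex has degree less than $\Delta$ in $W$. Apply the Cauchy--Schwarz inequality along a path from that vertex to a maximum of $\bm y$. This gives
\[
\Delta-\lambda_1(W)=\sum_u(\Delta-d_W(u))y_u^2+\sum_{uv\in E(W)}(y_u-y_v)^2\geq\frac{\max_uy_u^2}{b}\geq b^{-2}.
\]
Hence $(s-b)\log\sigma(\lambda_1(W))\leq s\log\sigma(\Delta)-\Omega(b+s/b^2)$, and $b+s/b^2\geq s^{1/3}$. This proves the lower bound on the gap.

For the upper bound, take $p=\lceil s^{1/3}\rceil$ copies of $K_{\Delta+1}$ minus an edge. Join them in a chain $W$ by $p-1$ disjoint edges between vertices of degree $\Delta-1$. The test vector equal to $\sin\frac{\pi i}{p+1}$ on the $i$-th copy shows that $\lambda_1(W)\geq\Delta-O(p^{-2})$. Apply Lemma \ref{lem:comb}, attaching the path at a remaining vertex of degree $\Delta-1$.
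\end{proof}

\section{The properties of extremal graphs}

From now on $k$ is fixed, $n=ka+c$ is large, and implied constants may depend on $k$. Let $G$ be a connected graph of order $n$ with $\gap_k(G)=\gamma:=\gamma(n,k)$. Put $A=A_G$, $\lambda=\lambda_1(G)$, $\sigma=\sigma(\lambda)$ and $q=\lceil\lambda\rceil$, and let $\bm x$ be a positive Perron vector. By \eqref{eq:upper}, $\gamma$ is smaller than every fixed negative power of $n$.

\subsection{Rough structure}

\begin{lemma}\label{lem:rough}
We have $\lambda=(1+o(1))a/\log a$. There are vertices $w_1,\dots,w_k$ and an integer $h_0=a-q-O(1)$ with the following properties.
\begin{enumerate}
\item[$(1)$] The balls of radius $h_0$ around the $w_i$ are disjoint and cover all but $O(1)$ vertices. On the $i$-th ball, $\bm x$ is largest at $w_i$.
\item[$(2)$] The degree $d_i$ of $w_i$ satisfies $q\leq d_i\leq q+O(1)$.
\item[$(3)$] The layers $2,\dots,h_0$ around $w_i$ are nonempty and have $h_0+O(1)$ vertices in total.
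\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:peaks} with $T=n+1$ and $\delta=2T\sqrt\gamma$, and choose peaks $w_1,\dots,w_k$. Put $h_0=\lfloor\log(1/\delta)/\log\lambda\rfloor\geq1$. Adjacent entries of $\bm x$ have ratio at most $\lambda$, so the ball of radius $h_0$ around $w_i$ lies in its basin. Thus these balls are disjoint, and $\bm x$ is largest at their centers. The eigenvalue equation at $w_i$ gives $d_i\geq q$. As $G$ is connected and $k\geq2$, no layer of the ball is empty. So the ball has at least $d_i+h_0$ vertices, and $q+h_0\leq a$.

Together with \eqref{eq:upper}, this yields $(a-\lambda)\log\lambda\geq\Phi(a)-O(\log a)$. The estimate for $\lambda$ now follows from \eqref{eq:Phi}. Lemma \ref{lem:upper} with $r=q+1$ then gives $\gamma=O(\lambda^{-2(a-q-1)})$. Since $n=o(\lambda^2)$, we get $h_0\geq a-q-3$. Each ball therefore has at least $a-3$ vertices, and the remaining assertions follow by counting.
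\end{proof}

In particular, $a-q=(1+o(1))q\log q$. Let $H_i$ be the ball of radius $2$ around $w_i$, which we call a \emph{head}. By Lemma \ref{lem:rough}, $|H_i|=q+O(1)$, each second layer has $O(1)$ vertices, and every vertex outside the heads has degree $O(1)$. Put $S=\{w_1,\dots,w_k\}$.

\begin{lemma}\label{lem:delete}
$\lambda_1(G-S)\leq\lambda-\frac13$.
\end{lemma}

\begin{proof}
Put $z=\lambda_1(G-S)$; we may assume $z\geq\lambda/2$. Let $\bm y$ be a nonnegative unit eigenvector for $z$, and put $s_i=\sum_{u\sim w_i}y_u$. Consider the edges of $G-S$ that do not lie inside a set $N(w_i)$. They form $O(1)$ stars of size $O(q)$ and a graph of bounded degree. Hence $z\leq\sum_is_i^2+O(\sqrt q)$, and $\sum_is_i^2\geq\lambda/3$. For $\bm f=\bm y+\sum_i(s_i/\lambda)\e_{w_i}$ we obtain
$0\leq\bm f^\top(\lambda-A)\bm f=\lambda-z-\sum_is_i^2/\lambda$.
\end{proof}

\subsection{Reduction to a matrix of order $k$}

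Put $R=(\lambda-A_{G-S})^{-1}$, so that $\|R\|\leq3$. Let $\phi_i$ be the function on $V(G)$ with $\phi_i(w_j)=\delta_{ij}$ and $A\phi_i=\lambda\phi_i$ outside $S$. There it equals $R\bm 1_{N(w_i)}$, so $\phi_i\geq0$. Since $\bm x=\sum_jx_{w_j}\phi_j$, we have $\phi_i\leq1$ on $H_i$.

Define the $k\times k$ matrix $L$ by $L_{ij}=\phi_i^\top(\lambda-A)\phi_j$. Then
\[
L_{ii}=\lambda-\sum_{u\sim w_i}\phi_i(u),\qquad
\tau_{ij}:=-L_{ij}=\bm 1_{N(w_i)}^\top R\,\bm 1_{N(w_j)}\geq0\quad(i\neq j).
\]

\begin{lemma}\label{lem:L}
We have $0\preceq L\preceq(q+O(1))\gamma I$. If $v$ lies outside the heads and $i\neq j$, then
\begin{equation}\label{eq:tau}
\tau_{ij}\geq(1-O(1/q))\,\lambda\,\phi_i(v)\phi_j(v).
\end{equation}
\end{lemma}

\begin{proof}
Let $\bm y\in\mathbb R^k$ and $f=\sum_iy_i\phi_i$. We first bound $\|f\|$. Let $D$ be the complement of the heads. The rows of $A$ indexed by $D$ form a matrix with bounded row and column sums, so the equation $\lambda f=Af$ on $D$ gives $\|f|_D\|=O(1/q)\|f\|$.

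Let $\phi_i^\circ$ be defined like $\phi_i$, but within $G[H_i]$. Then $0\leq\phi_i^\circ\leq\phi_i\leq1$ on $H_i$. The function $f-y_i\phi_i^\circ$ vanishes at $w_i$. Applying $\lambda-A_{G[H_i]-w_i}$ to it leaves only the contributions of neighbors in $D$. By Lemma \ref{lem:delete}, its norm on $H_i$ is $O(\|f|_D\|)$. Hence $\|f\|\leq\sqrt{q+O(1)}\,\|\bm y\|+O(1/q)\|f\|$, and so $\|f\|^2\leq(q+O(1))\|\bm y\|^2$.

Consider the span of orthonormal eigenvectors for $\lambda_1(G),\dots,\lambda_k(G)$. By Lemma \ref{lem:delete}, no nonzero vector in it vanishes on $S$. So it contains a vector $g$ with $g|_S=\bm y$. Since $g-f$ vanishes on $S$ and $(\lambda-A)f$ vanishes outside $S$,
\[
\gamma\|g\|^2\geq g^\top(\lambda-A)g\geq\bm y^\top L\bm y+\tfrac13\|g-f\|^2 .
\]
Also $L\succeq0$, because $\lambda-A\succeq0$. It follows that $\|g\|\leq(1+O(\sqrt\gamma))\|f\|$, and the bound on $L$ follows.

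The matrix $R-R\e_v\e_v^\top R/R_{vv}$ is the resolvent of $G-S-v$, padded with zeros, so it is entrywise nonnegative. Thus $\tau_{ij}\geq\phi_i(v)\phi_j(v)/R_{vv}$. Finally, the identity $R=\lambda^{-1}+\lambda^{-2}A_{G-S}+\lambda^{-2}A_{G-S}RA_{G-S}$ gives $R_{vv}\leq\lambda^{-1}+3d_G(v)\lambda^{-2}$.
\end{proof}

Put $\omega_*=\min\{\omega_q,\omega_{q+1}\}$. Lemma \ref{lem:upper} gives
\begin{equation}\label{eq:gammastar}
q^{1+\eps}\gamma/\kappa\leq(1+O(1/q))\,\omega_*^2 .
\end{equation}
To bound $\phi_i$ from below, define
\[
t=\lambda-q+1\in(0,1],\qquad\omega=\max\{t,1/\lambda\}\,\sigma^{q+1-a}.
\]

\begin{lemma}\label{lem:omega}
If $1\leq\dist(w_i,v)\leq2h_0$, then
\begin{equation}\label{eq:amp}
\phi_i(v)\geq(1-O(q^{-2}))\,\omega\,\sigma^{a-d_i-\dist(w_i,v)}.
\end{equation}
Moreover, $\omega\geq(1-o(1))\omega_*$. If $\omega\leq(1+O(1/q))\omega_*$, then some $r\in\{q,q+1\}$ satisfies
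\begin{equation}\label{eq:locate}
-o(1/r)\leq\lambda-(r-1)\leq2/r .
\end{equation}
\end{lemma}

\begin{proof}
A shortest path from $w_i$ to $v$ meets $S$ only in $w_i$. If $d_i\geq q+1$, then \eqref{eq:amp} follows directly from Lemma \ref{lem:path}. If $d_i=q$, then $\sum_{u\sim w_i}(1-\phi_i(u))=1-t+L_{ii}$, and all terms are nonnegative. So every neighbor $u$ of $w_i$ has $\phi_i(u)\geq\max\{t-L_{ii},1/\lambda\}$. Here $L_{ii}=O(q\gamma)$, and we apply Lemma \ref{lem:path} from the second vertex of the path.

Since $a-q=(1+o(1))q\log q$, the definitions give
\begin{align*}
\log(\omega/\omega_{q+1})&=\log\max\{t,1/\lambda\}+(1+o(1))(1-t)\log q,\\
\log(\omega/\omega_q)&=\log\max\{\lambda t,1\}-(1+o(1))\,t\log q+O(q^{-2}).
\end{align*}
If $t\geq\frac12$, the first quantity is at least $\frac12(1-t)\log q$. If $2/q\leq t<\frac12$, the second is at least $\log(\lambda t)-1.1\,t\log q-o(1)$. By concavity in $t$, this exceeds $\frac12$. If $t<2/q$, the second is at least $-o(1)$. Thus $\omega\geq(1-o(1))\omega_*$ in every case.

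If $\omega\leq(1+O(1/q))\omega_*$, then either $1-t=O(1/(q\log q))$ or $t<2/q$. Take $r=q+1$ or $r=q$, respectively.
\end{proof}

\subsection{Some of the balls are kites}

Put $D_{ij}=d_i+d_j+\dist(w_i,w_j)$. Suppose that $i\neq j$ and $D_{ij}\leq2a+\eps$. Applying \eqref{eq:tau} and \eqref{eq:amp} at a middle vertex of a shortest $w_i$--$w_j$ path, we get $\tau_{ij}\geq(1-o(1))q^{1-\eps}\omega_*^2$. But $\tau_{ij}\leq\|L\|=O(q^{-\eps}\omega_*^2)$ by Lemma \ref{lem:L} and \eqref{eq:gammastar}. Hence $D_{ij}\geq2a+1+\eps$ whenever $i\neq j$.

Let $B_i$ be the ball of radius $a-d_i$ around $w_i$. Then $|B_i|\geq a$ and the $B_i$ are disjoint. If $c>0$, there are no edges between them. Call $B_i$ \emph{tight} if $|B_i|=a$. In a tight ball every layer from the second on is a single vertex. Only the last of these, which we denote by $v_i$, has neighbors outside $B_i$.

\begin{proposition}\label{prop:some}
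We have $\gamma\geq(1-o(1))\min\{\Gamma_q,\Gamma_{q+1}\}$. There are $r\in\{q,q+1\}$ and a set $J$ of indices such that $G[B_i]$ is the kite $K(r,a)$ with tip $v_i$ for all $i\in J$. If $c=0$, then $|J|=k$. If $c>0$, then $|J|=m$ and these tips have a common neighbor. Moreover, $0\leq\lambda-\lambda_1(K(r,a))=O(r\omega_r^2)$.
\end{proposition}

\begin{proof}
For a tight ball put $\alpha_i=\phi_i(v_i)$. Then $\alpha_i\geq(1-O(q^{-2}))\omega$ by \eqref{eq:amp}, and $\phi_i\geq\alpha_i/\lambda$ at every neighbor of $v_i$. Put $\beta=\|L\|$. We claim that there are a set $J$ of tight balls, of the size stated, and weights $p_{ij}\geq0$ on pairs from $J$ with sum $1$, such that
\begin{equation}\label{eq:average}
\sum p_{ij}\alpha_i\alpha_j\leq(1+O(1/q))\,q^{\eps}\beta/\kappa .
\end{equation}
Moreover, each $i\in J$ lies in a pair whose weight is bounded below in terms of $k$.

\emph{Case 1: $c=0$.} All balls are tight and they partition $V(G)$, so the $v_i$ induce a connected graph $X$. By \eqref{eq:tau}, $\tau_{ij}\geq(1-O(1/q))\alpha_i\alpha_j$ whenever $v_i\sim v_j$. Take a spanning tree $T$ of $X$, with unit Perron vector $\bm y$. Let $\Sigma$ be the diagonal $\pm1$ matrix of the bipartition of $T$. Since $0\preceq L\preceq\beta I$,
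\[
\beta\geq\bm y^\top(\Sigma L\Sigma-L)\bm y\geq4\sum_{ij\in E(T)}y_iy_j\tau_{ij}.
\]
As $4\sum_{ij\in E(T)}y_iy_j=2\lambda_1(T)\geq\kappa$, we obtain \eqref{eq:average} with weights proportional to $y_iy_j$ on the edges of $T$.

\emph{Case 2: $c>0$.} Let $c'$ be the number of vertices outside the balls. Every ball has a neighbor among them, and at least $k-c+c'$ balls are tight. Since $1\leq c'\leq c$, we have $(k-c+c')/c'\geq k/c$. So some vertex $o$ is adjacent to $v_i$ for all $i$ in a set $J$ of $m$ tight balls. Applying \eqref{eq:tau} at $o$ gives $\tau_{ij}\geq(1-O(1/q))\alpha_i\alpha_j/\lambda$ for distinct $i,j\in J$.

Let $L_J$ be the principal submatrix on $J$, let $\tau$ be the sum of $\tau_{ij}$ over ordered pairs from $J$, and put $\nu=\bm 1^\top L_J\bm 1/m\geq0$. Then $\operatorname{tr}L_J=m\nu+\tau$, while $\operatorname{tr}L_J\leq\nu+(m-1)\beta$. Hence $\tau\leq(m-1)\beta$, which gives \eqref{eq:average} with equal weights. This proves the claim.

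Combine \eqref{eq:average} with Lemma \ref{lem:L}, \eqref{eq:gammastar} and Lemma \ref{lem:omega}. We obtain the lower bound on $\gamma$, the inequality $\omega\leq(1+O(1/q))\omega_*$, and $\alpha_i\leq(1+o(1))\omega_*$ for every $i\in J$. Choose $r$ as in \eqref{eq:locate}. Then $\omega_*\leq\omega_r=(1+o(1))\sigma^{r-a}$. By Lemma \ref{lem:rigid}, $G[B_i]$ is a spanning subgraph of $K(r,a)$ with tip $v_i$ for each $i\in J$.

Using $\phi_i|_{B_i}$ as a test vector, we get
\[
0\leq\lambda-\lambda_1(G[B_i])\leq L_{ii}+\lambda\alpha_i^2=O(r\omega_r^2).
\]
Thus $\lambda_1(G[B_i])\geq r-1-o(1/r)$. In the unit Perron vector of $G[B_i]$, every entry is $O(r^{-1/2})$. By \eqref{eq:tail}, the edges of the pendant path contribute $O(r^{-2})$ to the Rayleigh quotient. The graph $K_r$ minus an edge has spectral radius
\[
\tfrac12\Big(r-3+\sqrt{(r+1)^2-8}\Big)\leq r-1-\frac2{r+1}.
\]
So no edge of the clique is missing. No edge of the path is missing either, since $G[B_i]$ is connected.
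\end{proof}

\section{Completion of the proof}

The formula for $\gamma(n,k)$ in Theorem \ref{thm:main} follows from \eqref{eq:upper} and Proposition \ref{prop:some}. It remains to identify $G$. Let $r=(1+o(1))a/\log a$ be as in that proposition, and put $K=K(r,a)$ and $\mu=\lambda_1(K)$.

\subsection{The case $c=0$}

Here $G$ consists of $k$ copies of $K$ whose tips induce a connected graph $X$. By \eqref{eq:tensor}, the numbers $\mu_K(\lambda_j(X))=r-1+o(1)$ are eigenvalues of $G$. Since $\lambda_{k+1}(G)\leq\lambda-\frac13$, they are the $k$ largest. Lemma \ref{lem:kite} gives
\[
\gamma=(1+o(1))\big(\lambda_1(X)-\lambda_k(X)\big)\,\omega_r^2/r .
\]
There are finitely many possibilities for $X$, so Lemma \ref{lem:upper} forces $\lambda_1(X)-\lambda_k(X)\leq\kappa=2\lambda_1(P_k)$.

Let $T$ be any spanning tree of $X$, and let $\Sigma$ be the sign matrix of its bipartition. Entrywise, $A_X-\Sigma A_X\Sigma\geq2A_T$, so $2\lambda_1(T)\leq\lambda_1(X)-\lambda_k(X)$. Hence every spanning tree of $X$ is a path, and $X$ is a path or a cycle. For a cycle we have $k\geq3$, and $\sin\frac{\pi}{2k}\leq\frac43\sin\frac{\pi}{2k+2}$ gives
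\[
\lambda_1(X)-\lambda_k(X)\geq4-4\sin^2\frac{\pi}{2k}>4-8\sin^2\frac{\pi}{2k+2}=\kappa .
\]
Therefore $X=P_k$, and $G$ is a $k$-fold kite.

\subsection{The case $c>0$: an integrality argument}

Let $\xi$ be the positive root of $\xi^2=(r-2)(\xi+1)$, and put $E=\xi+\xi^{-1}=r-1+O(r^{-2})$. The discriminant $r^2-4$ is not a square, so $\xi$ is a quadratic algebraic integer. Its conjugate $-(r-2)/\xi$ lies in $(-1,0)$.

Call a rooted graph $(F,v)$ \emph{tuned} if $\mu_F(1/\xi)=E$. Put $A_F^+=A_F+\xi^{-1}\e_v\e_v^\top$. For tuned $F$, let $\psi_F$ be the positive eigenvector of $A_F^+$ with $\psi_F(v)=1$, and put $M(F)=\|\psi_F\|^2$. Convexity gives
\begin{equation}\label{eq:tangent}
\mu_F(\theta)\geq E+(\theta-1/\xi)/M(F).
\end{equation}
If we attach a new root to $v$ by an edge, the graph remains tuned: extend $\psi_F$ by the value $1/\xi$. This replaces $M(F)$ by $\xi^2M(F)+1$. The equation defining $\xi$ says that $K_r$ is tuned. So every kite $K(r,b)$ is tuned, with
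\[
M_b:=M(K(r,b))=(1+o(1))\,r\,\xi^{2(b-r)}.
\]
In particular, $M_a=(1+o(1))r\omega_r^{-2}$ and $\mu<E$. Proposition \ref{prop:some} and \eqref{eq:star} give $\lambda\geq\mu_K(2/\lambda)>E$. Using the last assertion of that proposition, we conclude that
\begin{equation}\label{eq:close}
0<\lambda-E\leq r^{-a}.
\end{equation}

\begin{lemma}\label{lem:response}
Let $F$ be tuned, with $\lambda_2(A_F^+)\leq E-\frac14$. If $z=\mu_F(\theta)$ and $0<|z-E|\leq\frac18$, then
\[
\frac{1}{\theta-1/\xi}=\frac{1}{(z-E)M(F)}+O(1).
\]
\end{lemma}

\begin{proof}
The eigenvector $\chi$ for $\mu_F(\theta)$ satisfies $(z-A_F^+)\chi=(\theta-1/\xi)\chi(v)\e_v$. So the left-hand side equals $\e_v^\top(z-A_F^+)^{-1}\e_v$. Expand this in an orthonormal eigenbasis of $A_F^+$.
\end{proof}

The bound $\lambda_2(A_F^+)\leq E-\frac14$ holds for every kite $K(r,b)$, as we see by deleting the clique vertex at which the path is attached. By Lemma \ref{lem:delete}, it also holds for every rooted ball around $w_i$ that contains no other vertex of $S$.

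\begin{lemma}\label{lem:tuned}
For each $i$ there is an integer $h$ with $r\leq h=O(r)$ and the following properties. Layers $h$ and $h+1$ around $w_i$ are single vertices $u_i$ and $u_i'$. The graph $F_i$ induced by the ball of radius $h$, rooted at $u_i$, is tuned. If $b$ is its order, then either $F_i=K(r,b)$ or $M(F_i)\leq M_b/3$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rough}, only $O(1)$ of the layers $2,\dots,h_0$ have more than one vertex, and $h_0/r\to\infty$. So for some $h=21^jr$ with $j=O(1)$, the layers $h,\dots,20h$ are all single vertices. Write $F=F_i$ and $u=u_i$, and note that $b\leq3h$.

Scale $\bm x$ so that $x_{w_i}=1$, and let $x_j\leq1$ be its entry on layer $j$ for $h\leq j\leq20h$. For $h<j<20h$, the eigenvalue equation reads $x_{j+1}-x_j/\sigma=\sigma(x_j-x_{j-1}/\sigma)$. Hence $|x_{h+1}-x_h/\sigma|\leq\sigma^{1-19h}$. Now
\[
(E-A_F^+)\,\bm x|_F=(E-\lambda)\,\bm x|_F+(x_{h+1}-x_h/\xi)\,\e_u .
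\]
By \eqref{eq:close} and $h=o(a)$, the right-hand side has norm at most $r^{-18h}\|\bm x|_F\|$. Consider
\[
N=\xi(E-A_F^+)=(\xi^2+1)I-\xi A_F-\e_u\e_u^\top .
\]
This symmetric matrix has entries in $\mathbb Z[\xi]$, norm at most $3r^2$, and an eigenvalue of modulus at most $r^{1-18h}$. Its Galois conjugate $N'$ has norm at most $\lambda+3\leq2r$. Therefore
\[
|\det N\cdot\det N'|\leq r^{1-18h}(6r^3)^{3h}<1 .
\]
The left-hand side is an integer, so $\det N=0$. Thus $E$ is an eigenvalue of $A_F^+$. Since $\lambda_2(A_F^+)<E$, the graph $F$ is tuned.

Let $\psi_F$ attain its maximum at $w$, and put $\phi=\psi_F/\psi_F(w)$. The vertex $w$ has degree at least $E-1/\xi$, so it lies in the head $H_i$. The head has $r+O(1)$ vertices, and the eigenvalue equations show that $\phi$ has norm $O(1/r)\|\phi\|$ outside it. So $\|\phi\|^2\leq(1+o(1))r$.

Apply Lemma \ref{lem:rigid} with $z=E$. If $F$ is a spanning subgraph of $K(r,b)$ with tip $u$, then $F=K(r,b)$, because both graphs are tuned. Otherwise
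\[
M(F)=\|\phi\|^2/\phi(u)^2\leq(\tfrac14+o(1))\,r\,\xi^{2(b-r)}\leq M_b/3 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bottom}
$\lambda_k(G)\leq\mu$.
\end{lemma}

\begin{proof}
A tight ball $G[B_i]$ is obtained from $F_i$ by attaching a path at the root. So it is tuned, and either it is $K$ or $M(G[B_i])\leq M_a/2$. Lemma \ref{lem:response} with $\theta=0$ gives
\[
E-\lambda_1(G[B_i])=\frac{1+o(1)}{\xi M(G[B_i])},\qquad E-\mu=\frac{1+o(1)}{\xi M_a}.
\]
Thus a tight ball has no eigenvalue greater than $\mu$. By Lemma \ref{lem:delete}, any other ball has at most one.

Suppose that $c'$ vertices lie outside the balls. Then at most $c-c'$ balls are not tight. Deleting the $c'$ vertices leaves the disjoint union of the balls. By interlacing, $G$ has at most $(c-c')+c'=c<k$ eigenvalues greater than $\mu$.
\end{proof}

\subsection{The case $c>0$: the core}

Let $G'$ be obtained from $G$ by replacing each $F_i$ with the kite $K(r,b)$ of the same order, with its tip in place of $u_i$.

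\begin{lemma}\label{lem:replace}
$\lambda_1(G')\leq\lambda$, with equality only if every $F_i$ is already that kite.
\end{lemma}

\begin{proof}
Suppose that $F_i\neq K(r,b)$. Restricting $\bm x$ to $F_i$ shows that $\lambda=\mu_{F_i}(\theta)$, where $\theta=x_{u_i'}/x_{u_i}$. Since $\lambda>E$, there is a $\theta'$ with $\lambda=\mu_{K(r,b)}(\theta')$. By \eqref{eq:close} and $b=O(r)$, we have $(\lambda-E)M_b=o(1)$. Lemma \ref{lem:response} therefore gives
\[
\theta-1/\xi=(1+o(1))(\lambda-E)M(F_i),\qquad\theta'-1/\xi=(1+o(1))(\lambda-E)M_b .
\]
By Lemma \ref{lem:tuned}, $\theta'>\theta$.

On the new kite, take the positive eigenvector for $\mu_{K(r,b)}(\theta')$, scaled to equal $x_{u_i}$ at the tip. Do this for every replaced graph, and keep $\bm x$ elsewhere. The resulting positive vector $\bm x'$ satisfies $A_{G'}\bm x'\leq\lambda\bm x'$, with strict inequality at each new tip.
\end{proof}

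\begin{proof}[Proof of Theorem \ref{thm:main}]
Only the structure of $G$ for $c>0$ remains to be proved. Put $z=\lambda_1(G')$. By Lemmas \ref{lem:replace}, \ref{lem:bottom} and \ref{lem:upper},
\begin{equation}\label{eq:budget}
r-1\leq z\leq\mu+\gamma\leq E+O\Big(\frac1{rM_a}\Big).
\end{equation}
Call an induced kite $K(r,b)$ in $G'$ \emph{pendant} if only its tip has neighbors outside it. By construction, $G'$ contains $k$ disjoint pendant kites.

Suppose that two of their cliques are at distance at most $2(a-r)+1$. Then $G'$ contains two disjoint kites $K(r,b)$ and $K(r,b')$ with $b,b'\leq a$ and adjacent tips. The sum of their vectors $\psi$ shows that $z\geq E+(2-2/\xi)/(2M_a)$, contrary to \eqref{eq:budget}.

Suppose next that the tip of a pendant kite $K(r,b)$ with $b<a$ has two neighbors outside it. By \eqref{eq:star} and \eqref{eq:tangent},
\[
z\geq E+\frac{2/z-1/\xi}{M_b}\geq E+\frac{\xi^2}{2rM_a},
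\]
which again contradicts \eqref{eq:budget}. So each pendant kite extends, one vertex at a time, to a pendant copy of $K$. By the distance bound, these $k$ copies are disjoint and have no edges between them.

Let $Y$ be the set of the remaining $c$ vertices, and let $N_i\subseteq Y$ be the nonempty set of outside neighbors of the $i$-th tip. We have $z>\mu$. Put $g(z)=\e_v^\top(z-A_K)^{-1}\e_v$, where $v$ is the tip of $K$. Then $z=\mu_K(1/g(z))$, so \eqref{eq:tangent} and \eqref{eq:budget} give $1/g(z)=O(1/r)$. In particular, $g(z)>1$. Eliminating the kites from the eigenvalue equation shows that $z$ is the spectral radius of the irreducible nonnegative matrix
\[
Z'=A_{G'[Y]}+g(z)\sum_{i=1}^k\bm 1_{N_i}\bm 1_{N_i}^\top .
\]
Choose a spanning tree $T$ of the graph on $Y$ formed by the positive off-diagonal entries of $Z'$, and choose $o_i\in N_i$ for each $i$. Let $G''$ be the $k$-fold kite with core $T$ and with the $i$-th tip joined to $o_i$. Since $g(z)>1$,
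\[
Z'':=A_T+g(z)\sum_{i=1}^k\e_{o_i}\e_{o_i}^\top\leq Z'\quad\text{entrywise},
\]
with equality only if $G''=G'$. The matrix $z-Z''$ is the Schur complement of the kites in $z-A_{G''}$. Hence $\lambda_1(G'')\leq z$, with equality only if $G''=G'$. Interlacing gives $\lambda_k(G'')\geq\mu$. By Lemmas \ref{lem:replace} and \ref{lem:bottom},
\[
\gap_k(G'')\leq\lambda_1(G'')-\mu\leq z-\mu\leq\lambda-\mu\leq\gap_k(G).
\]
Since $G$ is extremal, equality holds throughout. Therefore $G=G'=G''$ is a $k$-fold kite.

If a core vertex receives $m'$ tips, then \eqref{eq:star} and Lemma \ref{lem:kite} give
\[
\gamma\geq\mu_K(m'/\lambda)-\mu_K(0)=(1+o(1))\,m'\omega_r^2/r^2 .
\]
By Lemma \ref{lem:upper}, $m'\leq m$, so $G$ is balanced.

Finally, suppose that $c$ divides $k$. Then every core vertex receives exactly $m$ tips, and $\lambda$ is the solution of $z-m\,g(z)=\lambda_1(T)$ with $z>\mu$. The left-hand side is strictly increasing in $z$. Every $k$-fold kite built from $K$ has $\lambda_k\geq\mu$, while $\lambda_k(G)=\mu$. So $T$ minimizes $\lambda_1(T)$ among trees of order $c$, and $T$ is a path.
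\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} M. Abdi and E. Ghorbani, Graphs with minimum algebraic connectivity I: Proofs of Aldous--Fill and Guiduli--Mohar conjectures, arXiv:2609.26699.

\bibitem{ACTT} S. G. Aksoy, F. Chung, M. Tait and J. Tobin, The maximum relaxation time of a random walk, \emph{Adv. in Appl. Math.} 101 (2018), 1--14.

\bibitem{AF} D. Aldous and J. A. Fill, \emph{Reversible Markov Chains and Random Walks on Graphs}, unfinished monograph, 2002.

\bibitem{BEGK} A. Bovier, M. Eckhoff, V. Gayrard and M. Klein, Metastability and low lying spectra in reversible Markov chains, \emph{Comm. Math. Phys.} 228 (2002), 219--255.

\bibitem{CCZ} D. Cai, Z. Chen and X.-D. Zhang, A finite threshold for the double-comet conjecture, arXiv:2610.02913.

\bibitem{CG} S. M. Cioab\u{a} and D. A. Gregory, Principal eigenvectors of irregular graphs, \emph{Electron. J. Linear Algebra} 16 (2007), 366--379.

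\bibitem{CS} L. Collatz and U. Sinogowitz, Spektren endlicher Grafen, \emph{Abh. Math. Sem. Univ. Hamburg} 21 (1957), 63--77.

\bibitem{FHSZ} M. Fraczyk, B. Hayes, M. Sudan and Y. Zhao, Spectral non-concentration near the top for unimodular random graphs, arXiv:2401.07165.

\bibitem{Fr} J. Friedman, Minimum higher eigenvalues of Laplacians on graphs, \emph{Duke Math. J.} 83 (1996), 1--18.

\bibitem{HSZZ} M. Haiman, C. Schildkraut, S. Zhang and Y. Zhao, Graphs with high second eigenvalue multiplicity, arXiv:2109.13131.

\bibitem{HS} R. Holley and D. Stroock, Simulated annealing via Sobolev inequalities, \emph{Comm. Math. Phys.} 115 (1988), 553--569.

\bibitem{JTYZZ} Z. Jiang, J. Tidor, Y. Yao, S. Zhang and Y. Zhao, Equiangular lines with a fixed angle, \emph{Ann. of Math.} 194 (2021), 729--743.

\bibitem{JKS} I. Jovovi\'c, T. Koledin and Z. Stani\'c, Trees with small spectral gap, \emph{Ars Math. Contemp.} 14 (2018), 197--207.

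\bibitem{LTW} L. Liu, M. Tait and Y. Wang, Connected graphs with minimum adjacency spectral gap, arXiv:2609.37774.

\bibitem{St} Z. Stani\'c, Graphs with small spectral gap, \emph{Electron. J. Linear Algebra} 26 (2013), 417--432.

\bibitem{Tait} M. Tait, The Colin de Verdi\`ere parameter, excluded minors, and the spectral radius, \emph{J. Combin. Theory Ser. A} 166 (2019), 42--58.

\bibitem{TT1} M. Tait and J. Tobin, Three conjectures in extremal spectral graph theory, \emph{J. Combin. Theory Ser. B} 126 (2017), 137--161.

\bibitem{TT2} M. Tait and J. Tobin, Characterizing graphs of maximum principal ratio, \emph{Electron. J. Linear Algebra} 34 (2018), 61--70.

\bibitem{Wilf} H. S. Wilf, Spectral bounds for the clique and independence numbers of graphs, \emph{J. Combin. Theory Ser. B} 40 (1986), 113--117.

\bibitem{Zhu} H. Zhu, The maximum relaxation time of a random walk on regular graphs, arXiv:2609.06818.

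\end{thebibliography}

\end{document}
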